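\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}
\title[A short proof of Rabier's embedding theorem]{A short proof of Rabier's embedding theorem for weighted Sobolev spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rabier determined when the conditions $|x|^{a/q}u\in L^{q}$ and $|x|^{b/p}\nabla u\in L^{p}$ on $\R^{N}\setminus\{0\}$ control the $L^{r}$ norm of $|x|^{c/r}u$. We give a short proof of his theorem. Necessity is read off from three explicit test functions. Sufficiency comes from one dyadic decomposition, the same for all orderings of $p$, $q$ and $r$, and requires only the Sobolev--Poincar\'e inequality on a fixed annulus. The proof is valid for $0<q,r<\infty$ in every dimension, a range previously covered when $N=1$.
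\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $\R^{N}_{*}:=\R^{N}\setminus\{0\}$ and, for $d\in\R$ and $0<s<\infty$, write
\[
\|u\|_{d,s}:=\Big(\int_{\R^{N}_{*}}|x|^{d}|u|^{s}\,dx\Big)^{1/s}.
\]
Fix $a,b,c\in\R$, $1\le p<\infty$ and $0<q,r<\infty$. The space
\[
W=W^{1,(q,p)}_{\{a,b\}}(\R^{N}_{*}):=\{u\in W^{1,1}_{loc}(\R^{N}_{*}):\|u\|_{a,q}+\|\nabla u\|_{b,p}<\infty\}
\]
embeds continuously into $L^{r}(\R^{N};|x|^{c}dx)$ when there is a constant $C$ such that
\begin{equation}\label{emb}
\|u\|_{c,r}\le C\big(\|u\|_{a,q}+\|\nabla u\|_{b,p}\big),\qquad\forall u\in W.
\end{equation}
Rabier \cite{Ra} found the exact range of parameters in which this happens, and our purpose is to give a short proof of his result.

To state it, let $p^{*}:=\frac{Np}{N-p}$ if $p<N$ and $p^{*}:=\infty$ otherwise. The degrees of homogeneity of the three terms of \eqref{emb} under dilations are
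\[
\alpha:=\frac{a+N}{q},\qquad\beta:=\frac{b-p+N}{p},\qquad\gamma:=\frac{c+N}{r}.
\]
We shall use three affine functions of $\theta\in[0,1]$,
\[
\gamma_{\theta}:=\theta\beta+(1-\theta)\alpha,\qquad
h(\theta):=\frac{\theta}{p}+\frac{1-\theta}{q},\qquad
g(\theta):=h(\theta)-\frac{\theta}{N},
\]
and the (possibly empty) interval
\[
\Theta:=\{\theta\in[0,1]:g(\theta)\le 1/r\}.
\]

\begin{theorem}\label{main}
Let $N\ge1$, $a,b,c\in\R$, $1\le p<\infty$ and $0<q,r<\infty$. The inequality \eqref{emb} is true exactly when $r\le\max\{p^{*},q\}$ and the parameters fall under at least one of the following cases.
\begin{enumerate}
\item[(i)] $\alpha\beta\ge0$, $\alpha\ne\beta$ and $\gamma=\gamma_{\theta}$ with $\theta\in\Theta\cap(0,1)$.
\item[(ii)] $\alpha\beta<0$, $\gamma$ lies strictly between $\alpha$ and $0$, and $\gamma=\gamma_{\theta}$ with $\theta\in\Theta$.
\item[(iii)] $r=q$ and $\gamma=\alpha$.
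\item[(iv)] $p\le r\le p^{*}$, $\alpha\beta\ge0$ and $\gamma=\beta\ne0$.
\item[(v)] $r\ge\min\{p,q\}$ and $\alpha=\beta=\gamma\ne0$.
\item[(vi)] $q<r\le p^{*}$ and $\alpha=\beta=\gamma=0$.
\end{enumerate}
\end{theorem}

This is \cite[Theorem 1.1]{Ra}, with the same numbering of the cases, except that $q,r\ge1$ is assumed there when $N\ge2$. The values $c^{0}$, $c^{1}$ and $-N$ of $c$ in that paper correspond to $\gamma=\alpha$, $\beta$ and $0$. Its $\theta_{c}$ solves $\gamma_{\theta}=\gamma$, and its condition $\theta_{c}(\frac1p-\frac1N-\frac1q)\le\frac1r-\frac1q$ is $g(\theta_{c})\le1/r$.

We shall not go through the six cases. Instead, we replace them by three conditions, each of which answers to one test function.

\begin{lemma}\label{three}
The requirements of Theorem \ref{main} are met if and only if all of the following hold.
\begin{enumerate}
\item[(H1)] $\gamma=\gamma_{\theta}$ for some $\theta\in\Theta$.
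\item[(H2)] $\alpha=0$ or $\alpha\gamma>0$.
\item[(H3)] If $\gamma\in\{\alpha,\beta\}$, then either $\gamma=\alpha$ and $r\ge q$, or $\gamma=\beta\ne0$ and $r\ge p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Note that $0\in\Theta$ means $r\le q$ and that $1\in\Theta$ means $r\le p^{*}$. As $g$ is affine, $\Theta\ne\emptyset$ means $r\le\max\{p^{*},q\}$, which is therefore part of (H1).

If $\gamma\notin\{\alpha,\beta\}$, then (H3) is void and (H1) requires $\alpha\neq\beta$ and $0<\theta<1$. Given this, (H2) is automatic when $\alpha\beta\ge0$, and it places $\gamma$ strictly between $\alpha$ and $0$ when $\alpha\beta<0$. These are (i) and (ii).

If $\gamma=\alpha\ne\beta$, the conditions reduce to $r\le q$ and $r\ge q$, that is, to (iii). If $\gamma=\beta\ne\alpha$, they reduce to $p\le r\le p^{*}$, $\beta\ne0$ and $\alpha\beta\ge0$, that is, to (iv).

If $\alpha=\beta=\gamma$, only $\Theta\neq\emptyset$ and (H3) remain. For $\gamma\ne0$ we obtain (v), which then includes (iii) and (iv). For $\gamma=0$ we obtain (iii) or (vi).
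\end{proof}

The original proof of Theorem \ref{main} is the only one we know of. Its sufficiency part takes up Sections 3 to 9 of \cite{Ra}. Radial functions are treated first, by means of pointwise bounds and a weighted Hardy inequality of Bradley. The range $r\le\min\{p,q\}$ is reduced to the radial case by a nonlinear symmetrization. Three further ranges of $r$ are then discussed one by one, by splitting off the spherical mean. The necessity part draws on the known counterexamples to one-dimensional Hardy inequalities with $r<p$. None of these steps occurs below.

Our method comes from the literature on compactly supported functions. Caffarelli, Kohn and Nirenberg \cite{CKN} proved their inequalities (the CKN inequalities) for $\alpha,\gamma>0$ and $b>-N$. Two of their ideas reappear here: summing Gagliardo--Nirenberg estimates over dyadic annuli, and perturbing $\theta$ when $1/r>h(\theta)$. The work closest to ours is that of Nguyen and Squassina \cite{NS1,NS2}, who controlled the averages of $u$ over the annuli by comparing consecutive ones. Lemma \ref{hardy} below is a version of their argument. They obtained the CKN inequalities for $u\in C^{1}_{0}(\R^{N})$ when $\gamma>0$, and for $u\in C^{1}_{0}(\R^{N}_{*})$ when $\gamma<0$, directly if $1/r\le h(\theta)$ and by a further interpolation otherwise. Li and Yan \cite{LY} extended the CKN inequalities to $q>0$, and their formulation of the CKN conditions is parallel to (H1) and (H3).

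These results do not pass to $W$ by density. For instance, the inequality of \cite{NS2} allows $\alpha<0<\gamma$, whereas \eqref{emb} then fails for functions equal to $1$ near infinity. We depart from \cite{NS1,NS2} in three respects. First, the finiteness of $\|u\|_{a,q}$ takes the place of the support condition, and (H2) says exactly that it gives decay at the end where decay is needed. Second, $\theta$ is perturbed on each annulus, with $r$ fixed, so that no interpolation between global inequalities is needed. Third, we use medians instead of averages, which makes exponents below $1$ harmless.

Section \ref{nec} shows that (H1), (H2) and (H3) are necessary. The unweighted estimate on an annulus is proved in Section \ref{local}, and sufficiency in Section \ref{suff}. Section \ref{mult}, which is not needed for Theorem \ref{main}, derives the multiplicative form of \eqref{emb}.

\subsection{Notation}
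Constants $C>0$ do not depend on the function being estimated or on $k$, $n$, $R$, $\varepsilon$, and $X\simeq Y$ stands for $C^{-1}X\le Y\le CX$. The conjugate exponent of $s\in[1,\infty]$ is $s'$. Functions are real-valued; complex-valued ones can be split into real and imaginary parts. Recall that H\"older's inequality holds for all positive exponents and that $\|\cdot\|_{\ell^{s}}$ is nonincreasing in $s>0$. We set
\[
D:=\{x\in\R^{N}:1<|x|<4\}\ \text{ if }N\ge2,\qquad D:=(1,4)\ \text{ if }N=1,
\]
and $\|\cdot\|_{s}$, with a single index, is the (quasi) norm of $L^{s}(D)$.

\section{Necessary conditions for the embedding}\label{nec}

The test functions in this section are variants of those in \cite{CKN,Ra}. Letting their position and their width vary independently is what allows three of them to suffice.

\begin{theorem}\label{thnec}
If \eqref{emb} holds, then so do {\rm(H1)}, {\rm(H2)} and {\rm(H3)}.
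\end{theorem}

\begin{proof}
(H1) Fix a unit vector $x_{0}$ and a nonzero $\varphi\in C_{0}^{\infty}(B(0,\frac12))$. For $R>0$ and $0<\varepsilon\le1$, let $u(x):=\varphi\big(\frac{x-Rx_{0}}{\varepsilon R}\big)$. On the support of $u$ we have $|x|\simeq R$, so
\begin{equation}\label{bump}
\|u\|_{c,r}\simeq R^{\gamma}\varepsilon^{N/r},\qquad
\|u\|_{a,q}\simeq R^{\alpha}\varepsilon^{Ng(0)},\qquad
\|\nabla u\|_{b,p}\simeq R^{\beta}\varepsilon^{Ng(1)}.
\end{equation}
Thus \eqref{emb} gives
\[
R^{\gamma}\varepsilon^{N/r}\le C\big(R^{\alpha}\varepsilon^{Ng(0)}+R^{\beta}\varepsilon^{Ng(1)}\big).
\]
Taking $\varepsilon=1$ and letting $R\to0$ and $R\to\infty$, we see that $\gamma=\gamma_{\theta}$ for some $\theta\in[0,1]$. If $\alpha\ne\beta$, choose $R=R(\varepsilon)$ so that the two terms on the right are equal. Each then equals their weighted geometric mean $R^{\gamma}\varepsilon^{Ng(\theta)}$, and $\varepsilon\to0$ yields $\theta\in\Theta$. If $\alpha=\beta$, then $R=1$ and $\varepsilon\to0$ show that $0$ or $1$ is in $\Theta$, and either one serves in (H1).

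(H2) Let $\zeta\in C_{0}^{\infty}(\R^{N})$ equal $1$ near $0$. If $\alpha>0$, then $\zeta\in W$, and $\|\zeta\|_{c,r}<\infty$ forces $\gamma>0$. If $\alpha<0$, then $1-\zeta\in W$, which forces $\gamma<0$.

(H3) Fix a nonzero $\psi\in C_{0}^{\infty}(\R)$ and, for $n\ge1$, let $u(x):=|x|^{-\gamma}\psi(n^{-1}\ln|x|)$. The substitution $|x|=e^{nt}$ gives
\begin{equation}\label{long}
\begin{gathered}
\|u\|_{c,r}\simeq n^{1/r},\qquad\|u\|_{a,q}\simeq n^{1/q}\quad\text{if }\gamma=\alpha,\\
\|\nabla u\|_{b,p}\le C\big(|\gamma|n^{1/p}+n^{1/p-1}\big)\quad\text{if }\gamma=\beta.
\end{gathered}
\end{equation}
Applied to $u(\cdot/R)$, the inequality \eqref{emb} becomes
\begin{equation}\label{scale}
\|u\|_{c,r}\le C\big(R^{\alpha-\gamma}\|u\|_{a,q}+R^{\beta-\gamma}\|\nabla u\|_{b,p}\big).
\end{equation}
Suppose $\gamma\in\{\alpha,\beta\}$. If one of the two powers of $R$ has a nonzero exponent, remove the corresponding term by letting $R\to0$ or $R\to\infty$, with $n$ fixed. By \eqref{long}, we are left with
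\[
n^{1/r}\le C\delta_{\alpha}\,n^{1/q}+C\delta_{\beta}\big(|\gamma|n^{1/p}+1\big),
\]
where $\delta_{\alpha}=1$ if $\gamma=\alpha$ and $\delta_{\alpha}=0$ otherwise, and similarly for $\delta_{\beta}$. Letting $n\to\infty$ proves (H3).
\end{proof}

\section{The Gagliardo--Nirenberg inequality on an annulus}\label{local}

The one result we quote is the Sobolev--Poincar\'e inequality on the smooth, bounded and connected set $D$ (see \cite[Sections 5.6 and 5.8.1]{Ev}). If $1\le p<\infty$ and $1\le s\le p^{*}$, with $s<\infty$ unless $N=1$, then $\|w-\bar w\|_{s}\le C\|\nabla w\|_{p}$ for $w\in W^{1,p}(D)$, where $\bar w$ is the mean of $w$. When $w$ vanishes on at least half of $D$, we have $|\bar w|\le C\|w-\bar w\|_{s}$, and so
\begin{equation}\label{sob}
\|w\|_{s}\le C\|\nabla w\|_{p}.
\end{equation}

A \emph{median} of a function $v$ on $D$ is a real number $m$ such that both $\{v\ge m\}$ and $\{v\le m\}$ have measure at least $|D|/2$. The next lemma is a form of the Gagliardo--Nirenberg inequality, which we prove because $q<1$ is allowed. The devices used are classical: truncation at a median (see \cite{Ma}) and the application of \eqref{sob} to powers (see \cite{Ni}).

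\begin{lemma}\label{gn}
Let $v\in W^{1,1}(D)\cap L^{q}(D)$ with $|\nabla v|\in L^{p}(D)$, and let $m$ be a median of $v$. Then $|m|\le C\|v\|_{q}$ and, for each $\theta\in\Theta$,
\[
\|v-m\|_{r}\le C\|\nabla v\|_{p}^{\theta}\|v\|_{q}^{1-\theta}.
\]
\end{lemma}

\begin{proof}
The first bound holds because $|v|\ge|m|$ on at least half of $D$. It implies $\|v-m\|_{q}\le C\|v\|_{q}$. Let $\mathcal F$ be the class of bounded nonnegative $w\in W^{1,p}(D)$ that vanish on at least half of $D$. Call $E$ the set of points $(t,y)\in[0,1]\times[0,\infty)$ such that, for some $C=C(t,y)$,
\[
\|w\|_{1/y}\le C\|\nabla w\|_{p}^{t}\|w\|_{q}^{1-t},\qquad\forall w\in\mathcal F.
\]
The functions $\min\{(v-m)^{\pm},n\}$ belong to $\mathcal F$. By monotone convergence, it is therefore enough to show that $(\theta,1/r)\in E$.

By H\"older's inequality, $E$ is convex, and a point of $E$ stays in $E$ when $y$ is increased. Clearly $(0,g(0))\in E$. By \eqref{sob}, $(1,y)\in E$ whenever $y>0$ and $y\ge g(1)$. If $p<N$, then $g(1)>0$, so $E$ contains the graph of $g$ and we are done.

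Let now $p\ge N$, and suppose that $(t,y)\in E$ with $y=g(t)>0$. Set $s:=1+\frac{1}{p'y}$ and apply \eqref{sob}, with exponents $N'$ and $1$, to $w^{s}$:
\[
\|w\|_{sN'}^{s}\le C\|w^{s-1}\nabla w\|_{1}\le C\|\nabla w\|_{p}\|w\|_{1/y}^{s-1}.
\]
Hence $E$ contains the point $(\tilde t,\tilde y):=\big(\frac{1+(s-1)t}{s},\frac{1}{sN'}\big)$. This point is again on the graph of $g$, since
\[
s\,g(\tilde t)=g(1)+(s-1)y=\frac1p-\frac1N+\frac1{p'}=\frac1{N'}.
\]
If $N=1$, then $\tilde y=0$. If $N\ge2$, then $1/\tilde y\ge1+1/y$ because $p'\le N'$. Starting from $(0,g(0))$, we thus reach in finitely many steps a point $(t_{0},g(t_{0}))\in E$ with $g(t_{0})\le1/r$. If $\theta\le t_{0}$, convexity gives $(\theta,g(\theta))\in E$, whence $(\theta,1/r)\in E$. If $\theta>t_{0}$, then $(\theta,1/r)$ lies between the points $(t_{0},1/r)$ and $(1,1/r)$ of $E$.
\end{proof}

\section{Embedding theorem for all $p$, $q$ and $r$}\label{suff}

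Let $u\in W$. When $N=1$, the two half-lines can be treated separately, and in this section the weighted norms are then taken over $(0,\infty)$. For $k\in\Z$, define $u_{k}(x):=u(2^{k}x)$ on $D$, choose a median $m_{k}$ of $u_{k}$, and set
\begin{align*}
A_{k}&:=2^{k\alpha}\|u_{k}\|_{q},& B_{k}&:=2^{k\beta}\|\nabla u_{k}\|_{p},\\
O_{k}&:=2^{k\gamma}\|u_{k}-m_{k}\|_{r},& M_{k}&:=2^{k\gamma}|m_{k}|.
\end{align*}
Each point lies in one or two of the sets $2^{k}D$, and $|x|\simeq2^{k}$ on $2^{k}D$. A change of variables therefore gives
\begin{equation}\label{dyadic}
\|A\|_{\ell^{q}}\simeq\|u\|_{a,q},\qquad\|B\|_{\ell^{p}}\simeq\|\nabla u\|_{b,p},\qquad
\|u\|_{c,r}\le C\big(\|O\|_{\ell^{r}}+\|M\|_{\ell^{r}}\big).
\end{equation}
By Lemma \ref{gn},
\begin{align}
|m_{k}|&\le C2^{-k\alpha}A_{k},\label{med}\\
O_{k}&\le C2^{k(\gamma-\gamma_{\theta})}B_{k}^{\theta}A_{k}^{1-\theta}\qquad\text{for each }\theta\in\Theta.\label{osc}
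\end{align}
We first sum the oscillations $O_{k}$, and then show that they control the medians.

\begin{lemma}\label{sum}
If {\rm(H1)} and {\rm(H3)} hold, then $\|O\|_{\ell^{r}}\le C(\|u\|_{a,q}+\|\nabla u\|_{b,p})$.
\end{lemma}

\begin{proof}
Let $\theta$ be as in (H1). If $\gamma\in\{\alpha,\beta\}$, we may assume that $h(\theta)\ge1/r$. Indeed, (H3) provides $t_{1}\in\{0,1\}$ with $\gamma_{t_{1}}=\gamma$ and $h(t_{1})\ge1/r$. If $h(\theta)<1/r$, some $t$ between $\theta$ and $t_{1}$ has $h(t)=1/r$. Then $\gamma_{t}=\gamma$ and $g(t)\le1/r$, so $t$ can replace $\theta$. Two cases remain.

\emph{Case 1:} $h(\theta)\ge1/r$. By \eqref{osc}, H\"older's inequality and \eqref{dyadic},
\begin{equation}\label{holder}
\|O\|_{\ell^{r}}\le\|O\|_{\ell^{1/h(\theta)}}\le C\|B\|_{\ell^{p}}^{\theta}\|A\|_{\ell^{q}}^{1-\theta}\le C\|\nabla u\|_{b,p}^{\theta}\|u\|_{a,q}^{1-\theta}.
\end{equation}

\emph{Case 2:} $h(\theta)<1/r$ and $\gamma\notin\{\alpha,\beta\}$. Here $\alpha\ne\beta$, $0<\theta<1$ and $g(\theta)<1/r$, so $\theta\pm\eta\in\Theta$ for some $\eta>0$. Use \eqref{osc} with $\theta+\eta$ or with $\theta-\eta$, according to the sign of $k(\beta-\alpha)$. Since $A_{k}$ and $B_{k}$ are bounded by \eqref{dyadic}, this gives
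\[
O_{k}\le C2^{-\eta|\beta-\alpha||k|}\big(\|u\|_{a,q}+\|\nabla u\|_{b,p}\big),
\]
and the right-hand side is in $\ell^{r}$.
\end{proof}

\begin{lemma}\label{hardy}
If $\gamma\ne0$ and $\alpha\gamma\ge0$, then $\|M\|_{\ell^{r}}\le C\|O\|_{\ell^{r}}$.
\end{lemma}

\begin{proof}
If $x\in D$ and $|x|<2$, then $2x\in D$ and $u_{k}(2x)=u_{k+1}(x)$, so
\[
|m_{k}-m_{k+1}|\le|u_{k}(2x)-m_{k}|+|u_{k+1}(x)-m_{k+1}|.
\]
Integrating the $r$th power over these $x$, we get
\[
|m_{k}-m_{k+1}|\le C2^{-k\gamma}(O_{k}+O_{k+1}).
\]
Since $A\in\ell^{q}$ and $\alpha\gamma\ge0$, it follows from \eqref{med} that $m_{k}\to0$ as $k\to+\infty$ if $\gamma>0$, and as $k\to-\infty$ if $\gamma<0$. Summing the differences from $k$ to that end of $\Z$ yields, in either case,
\[
M_{k}\le C\sum_{j\in\Z}2^{-|j\gamma|}O_{k+j}.
\]
With $\rho:=\min\{1,r\}$, the functional $\|\cdot\|_{\ell^{r}}^{\rho}$ is countably subadditive. Hence
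\[
\|M\|_{\ell^{r}}^{\rho}\le C\sum_{j\in\Z}2^{-\rho|j\gamma|}\|O\|_{\ell^{r}}^{\rho}\le C\|O\|_{\ell^{r}}^{\rho}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{three} and Theorem \ref{thnec}, it remains to deduce \eqref{emb} from (H1), (H2) and (H3). In view of \eqref{dyadic} and Lemma \ref{sum}, only $\|M\|_{\ell^{r}}$ has to be estimated. If $\gamma\ne0$, then (H2) allows us to use Lemma \ref{hardy}. If $\gamma=0$, then $\alpha=0$ by (H2), and so $r\ge q$ by (H3). In that case \eqref{med} gives
\[
\|M\|_{\ell^{r}}\le\|M\|_{\ell^{q}}\le C\|A\|_{\ell^{q}}\le C\|u\|_{a,q}.\qedhere
\]
\end{proof}

\section{Multiplicative CKN inequalities}\label{mult}

The same estimates show when the embedding can be written as
\begin{equation}\label{ckn}
\|u\|_{c,r}\le C\|\nabla u\|_{b,p}^{\theta}\|u\|_{a,q}^{1-\theta},\qquad\forall u\in W,
\end{equation}
with $\theta\in[0,1]$. For $q,r\geq1$, parts (i) and (iii) below, and the existence of an admissible $\theta$ in part (ii), are in \cite[Sections 2 and 10]{Ra}. The range of $\theta$ in part (ii) is the one found in \cite{CKN} for compactly supported functions.

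\begin{corollary}
Assume that \eqref{emb} holds.
\begin{enumerate}
\item[(i)] If $\alpha\ne\beta$, then \eqref{ckn} holds for the $\theta$ such that $\gamma_{\theta}=\gamma$.
\item[(ii)] If $\alpha=\beta\ne0$, then \eqref{ckn} holds if and only if $g(\theta)\le1/r\le h(\theta)$, and there is such a $\theta$.
\item[(iii)] If $\alpha=\beta=0$, $N\ge2$ and $r\ne q$, then \eqref{ckn} holds for no $\theta$.
\end{enumerate}
\end{corollary}

\begin{proof}
(i) The inequality \eqref{scale} is valid for every $u\in W$. Take the infimum over $R>0$.

(ii) By (H1), $\gamma=\alpha=\beta$. The first paragraph of the proof of Lemma \ref{sum} produces a $\theta$ with $g(\theta)\le1/r\le h(\theta)$. For any such $\theta$, \eqref{ckn} follows from \eqref{dyadic}, \eqref{holder} and Lemma \ref{hardy}. Conversely, \eqref{ckn} implies $g(\theta)\le1/r$ by \eqref{bump}, and $1/r\le h(\theta)$ by \eqref{long}.

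(iii) Now $\gamma=0$, and \eqref{bump} and \eqref{long} show that \eqref{ckn} requires
\[
h(\theta)-\theta/N\le1/r\le h(\theta)-\theta.
\]
When $N\ge2$, this forces $\theta=0$ and $r=q$.
\end{proof}

\end{document}
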